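# Super-Resolution from Short-Time Fourier Transform Measurements: Separation Thresholds for General Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubel, Stotz, and Bölcskei showed that total variation minimization recovers a spike train from short-time Fourier transform (STFT) measurements with cutoff frequency $f_c$ if the window is a Gaussian of width $1/(4f_c)$ and the minimum spacing satisfies $\Delta>1/f_c$. We associate an effective cutoff frequency $F$ with every window and prove that recovery succeeds whenever $\Delta>7/(6F)$. Gaussian windows have $F=\infty$, so they require no lower bound on the spacing, whatever their width. For pure Fourier measurements on the torus our condition reads $\Delta>7/(6(f_c+1))$ and holds for every $f_c$. The best previous guarantee is $\Delta\ge1.26/f_c$ for $f_c\ge10^3$. We also prove that $7/6$ cannot be replaced by $1$, which disproves the conjecture that the asymptotic threshold for pure Fourier measurements is $1/f_c$.

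**Keywords:** Super-resolution, total variation minimization, short-time Fourier transform, band-limited interpolation.

## 1. Introduction

Super-resolution asks for the locations and weights of a spike train given only the low-frequency part of its spectrum. De Castro and Gamboa [4] and Candès and Fernandez-Granda [3] approached this problem by minimizing the total variation (TV) norm over measures. For Fourier coefficients up to order $f_c$, it is shown in [3] that this method succeeds if the minimum spacing obeys $\Delta\ge2/f_c$ and $f_c\ge128$. Fernandez-Granda [5] lowered the requirement to $\Delta\ge1.26/f_c$ for $f_c\ge10^3$, which to our knowledge is the best bound available. Numerical experiments [3, 5] led to the conjecture, stated in [6], that the asymptotic threshold is $1/f_c$. Ferreira Da Costa and Dai [6] proved one half of it: for each $\delta>2$ and large $f_c$, recovery can fail with $\Delta\ge1/f_c-\delta/f_c^2$. For STFT measurements, Aubel, Stotz, and Bölcskei [1, Thm. 4], [2] proved recovery under $\Delta>1/f_c$ for a Gaussian window of width $1/(4f_c)$.

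*Contributions:* We prove a single recovery theorem for all Schwartz windows, on the line and on the torus (Theorem 3). It removes the conditions on spacing and window width from [1, Thm. 4]. It also improves the constant of [5] from $1.26$ to $7/6$ and removes the restriction on $f_c$. Theorem 4 shows that the optimal constant is strictly larger than $1$. We do not determine its value within $(1,7/6]$. All estimates can be checked by hand.

Our dual certificate is built from nonnegative kernels, which we obtain by deforming a Gram matrix into the identity. The idea of following Gram matrices under semidefinite constraints comes from quantum query complexity [7, 8], as does the restriction to translation-invariant solutions [9]. The use of band-limited functions that are invisible to separated sets goes back to Ingham [10] and to Beurling and Selberg [11], and was applied to super-resolution by Moitra [12].

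*Notation and preparatory material:* We write $\mathbb T=\mathbb R/\mathbb Z$ and $\operatorname{sinc}(t)=\sin(t)/t$. For $G\in\{\mathbb R,\mathbb T\}$, the dual group $\widehat G$ is $\mathbb R$ or $\mathbb Z$, and integrals over $\mathbb Z$ are sums. The space of complex Radon measures is $\mathcal M(G)$, and $\hat\nu(f)=\int e^{-2\pi ift}\,d\nu(t)$. Matrices are set in boldface, $^H$ is Hermitian transposition, and $\preceq$ is the semidefinite order.

For a compact interval $J$, let $\mathcal B(J)$ be the space of bounded continuous functions on $\mathbb R$ whose distributional Fourier transform is supported in $J$. By the Paley–Wiener–Schwartz theorem, $\mathcal B([-W,W])$ consists of the entire functions with $|q(z)|\le Ce^{2\pi W|\operatorname{Im}z|}$ for some $C$, and one may take $C=\|q\|_\infty$. By Montel's theorem, every uniformly bounded sequence in $\mathcal B(J)$ therefore has a subsequence converging locally uniformly to an element of $\mathcal B(J)$. We refer to this fact as *compactness*.

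## 2. Statement of the problem

Let $G\in\{\mathbb R,\mathbb T\}$ and
$$\mu=\sum_{\ell\in\Omega}a_\ell\delta_{t_\ell},\qquad a_\ell\in\mathbb C\setminus\{0\},\qquad \sum_{\ell\in\Omega}|a_\ell|<\infty .$$
We call $T=\{t_\ell\}_{\ell\in\Omega}$ *$\Delta$-separated*, with $\Delta>0$, if its distinct points are at least $\Delta$ apart. For $G=\mathbb T$ this refers to the periodic lift of $T$ to $\mathbb R$.

The window $g\ne0$ is a Schwartz function on $\mathbb R$ or a smooth function on $\mathbb T$. The cutoff $f_c>0$ is an integer if $G=\mathbb T$. With $B_{f_c}=\{f\in\widehat G:|f|\le f_c\}$, the measurement operator is
$$(\mathcal A_g\nu)(\tau,f)=\int_G\overline{g(t-\tau)}\,e^{-2\pi ift}\,d\nu(t),\qquad \tau\in G,\ f\in B_{f_c}.$$
As in [1], we study the program
$$(\mathrm{SR})\qquad \underset{\nu\in\mathcal M(G)}{\text{minimize}}\ \|\nu\|_{\rm TV}\quad\text{subject to}\quad \mathcal A_g\nu=\mathcal A_g\mu .$$
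For $c\in L^\infty(G\times B_{f_c})$ we set
$$(\mathcal A_g^*c)(t)=\int_{B_{f_c}}\int_G c(\tau,f)\,g(t-\tau)\,e^{2\pi ift}\,d\tau\,df .$$
Fubini's theorem gives $\int\overline{\mathcal A_g^*c}\,d\nu=\iint\overline c\,\mathcal A_g\nu$.

Define the set of *observed frequencies* and the *effective cutoff frequency* by
$$U=\{\eta\in\widehat G:\hat g(\eta)\ne0\}+B_{f_c},\qquad F=\tfrac12\sup\{|I|: I\subseteq\mathbb R\text{ an open interval},\ I\cap\widehat G\subseteq U\}.$$

## 3. Reconstruction from complete spectral information

Taking the Fourier transform in $\tau$ gives
$$\int_G(\mathcal A_g\nu)(\tau,f)\,e^{-2\pi i\eta\tau}\,d\tau=\overline{\hat g(\eta)}\,\hat\nu(f+\eta).$$
Consequently,
$$\mathcal A_g\nu=\mathcal A_g\mu\quad\Longleftrightarrow\quad\hat\nu=\hat\mu\ \text{ on }U.\tag{1}$$
The Fourier transform of a Gaussian has no zeros, and neither do the Fourier coefficients of its periodization. For these windows $U=\widehat G$, and $\mu$ is the only feasible point of (SR), without any assumption on $T$. This elementary observation does not provide a dual certificate, and it does not apply to band-limited windows. Both questions are addressed next.

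## 4. Reconstruction from partial spectral information

We use the standard uniqueness criterion of [3, App. A] and [1, Thm. 3].

**Theorem 1 (Uniqueness).** *Suppose that for every sequence $\{\varepsilon_\ell\}_{\ell\in\Omega}$ of unimodular numbers there is $c_0\in L^\infty(G\times B_{f_c})$ such that $q=\mathcal A_g^*c_0$ satisfies*
$$q(t_\ell)=\varepsilon_\ell\quad(\ell\in\Omega),\qquad |q(t)|<1\quad(t\notin T).\tag{2}$$
*Then $\mu$ is the unique solution of* (SR).

*Proof.* Let $\nu$ be feasible with $\|\nu\|_{\rm TV}\le\|\mu\|_{\rm TV}$. Choosing $\varepsilon_\ell=a_\ell/|a_\ell|$ gives $\int\bar q\,d\nu=\|\mu\|_{\rm TV}$, so $\nu$ is concentrated on $T$. Choosing for $\varepsilon_\ell$ the phases of the weights of $\nu-\mu$ then gives $\|\nu-\mu\|_{\rm TV}=\int\bar q\,d(\nu-\mu)=0$. ∎

Our main tool is the following result, proved in Section 5.

**Theorem 2 (Nonnegative interpolation).** *Let $\{t_1,\dots,t_n\}\subset\mathbb R$ be $\Delta$-separated and let $W=7/(6\Delta)$. There are $K_1,\dots,K_n\in\mathcal B([-W,W])$ such that, on $\mathbb R$,*
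$$K_\ell\ge0,\qquad \sum_{\ell=1}^nK_\ell\le1,\qquad K_\ell(t_\ell)=1 .\tag{3}$$

Note that (3) forces $K_\ell(t_k)=0$ for $k\neq\ell$.

**Theorem 3 (Exact recovery).** *If $T$ is $\Delta$-separated and*
$$\Delta>\frac{7}{6F},$$
*then the hypothesis of Theorem 1 holds, and $\mu$ is the unique solution of* (SR). *The bound on $\|c_0\|_{L^\infty}$ can be chosen to depend only on $g$, $f_c$, and $\Delta$.*

We record four special cases.

- **Gaussian windows.** Here $F=\infty$. The certificates of [1, Thm. 4] thus exist for every $\Delta>0$, every width, and every $f_c$.
- **Band-limited windows on $\mathbb R$.** If $\hat g\neq0$ exactly on $(-B,B)$, then $F=f_c+B$.
- **Truncated windows on $\mathbb T$.** If $\hat g(n)\ne0$ exactly for $|n|\le N$, then $F=f_c+N+1$. These are the windows used in the simulations of [1]. The choice $N=f_c=50$ made there raises $F$ from $51$ to $101$, in agreement with the factor of two observed.
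- **Pure Fourier measurements.** For $g\equiv1$ on $\mathbb T$, (SR) is the program of [3, 5], and $\Delta>7/(6(f_c+1))$ suffices for every $f_c\ge1$.

*Proof of Theorem 3.* Put $W=7/(6\Delta)<F$. There are $f_0\in\mathbb R$ and $\eta>0$ such that $J=[f_0-W-\eta,\,f_0+W+\eta]$ satisfies $J\cap\widehat G\subseteq U$.

First let $G=\mathbb R$. For a finite subset of $T$, take the kernels of Theorem 2 and form
$$\sum_\ell\varepsilon_\ell\,e^{2\pi if_0(t-t_\ell)}\operatorname{sinc}^2(\pi\eta(t-t_\ell))\,K_\ell(t)\in\mathcal B(J).$$
Exhausting $T$ by finite subsets and using (3) and compactness, we obtain $q\in\mathcal B(J)$ with
$$q(t_\ell)=\varepsilon_\ell,\qquad |q(t)|\le\sup_{\ell}\operatorname{sinc}^2(\pi\eta(t-t_\ell)).\tag{4}$$
This implies (2).

For $G=\mathbb T$, apply this construction to the periodic lifts of $T$ and of the $\varepsilon_\ell$. The averages $n^{-1}\sum_{k=1}^nq(t+k)$ still satisfy (4). By compactness a subsequence converges to a $1$-periodic element of $\mathcal B(J)$, which we again call $q$. It is a trigonometric polynomial with frequencies in $U$.

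It remains to write $q=\mathcal A_g^*c_0$. The function $D(\xi)=\int_{B_{f_c}}|\hat g(\xi-f)|^2df$ is positive on $U$. If $G=\mathbb R$, then $D$ is smooth and $U$ is open, and we choose $\chi\in C_c^\infty(U)$ equal to $1$ near $J$. If $G=\mathbb T$, we let $\chi$ be the indicator of $J\cap\mathbb Z$. Set
$$\hat\varphi_f(\xi)=\frac{\chi(\xi)\,\overline{\hat g(\xi-f)}}{D(\xi)},\qquad c_0(\tau,f)=e^{-2\pi if\tau}(q*\varphi_f)(\tau).$$
Then $\|c_0\|_{L^\infty}\le\sup_{f\in B_{f_c}}\|\varphi_f\|_{L^1}<\infty$. Moreover, $\mathcal A_g^*c_0$ is obtained from $q$ by applying the Fourier multiplier $\int_{B_{f_c}}\hat\varphi_f(\xi)\hat g(\xi-f)\,df=\chi(\xi)$. Hence $\mathcal A_g^*c_0=q$. ∎

## 5. Construction of the interpolation kernels

By scaling, we may assume $\Delta=1$ and $W=7/6$ in Theorem 2. In this section we write $\tilde\rho(x)=\int e^{i\pi x\xi}\,d\rho(\xi)$, and a dot denotes differentiation with respect to a parameter $s\in[1,W]$.

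### 5.1. Kernels from a path of Gram matrices

**Lemma 1.** *Let $\mathbf X=\operatorname{diag}(t_1,\dots,t_n)$. For $s\in[1,W]$, let $\mathbf G(s)$ be positive definite and continuously differentiable, and let $\mathbf A(s)$ be Hermitian and continuous. Suppose that*
$$\dot{\mathbf G}=i\pi(\mathbf A\mathbf X-\mathbf X\mathbf A),\qquad-\mathbf G\preceq\mathbf A\preceq\mathbf G,\qquad\mathbf G(W)=\mathbf I,\tag{5}$$
*and that $\mathbf G(1)=(\tilde\rho_*(t_\ell-t_k))_{k,\ell}$ for a probability measure $\rho_*$ on $[-1,1]$. Then there are $K_\ell\in\mathcal B([-W,W])$ satisfying* (3).

*Proof.* For $z\in\mathbb C$, let $u(s,z)\in\mathbb C^n$ solve the linear equation
$$\dot u=i\pi\,\mathbf G^{-1}\mathbf A\,(z\mathbf I-\mathbf X)\,u,\qquad u(1,z)=\mathbf G(1)^{-1}\big(\tilde\rho_*(z-t_k)\big)_{k=1}^n .$$
The solution is entire in $z$. For $z=t_\ell$, the initial value is the $\ell$th standard basis vector, which is annihilated by $t_\ell\mathbf I-\mathbf X$. Thus $u_\ell(W,t_\ell)=1$.

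The function $\sum_\ell u_\ell(1,z)e^{i\pi t_\ell\xi}$ is the orthogonal projection in $L^2(\rho_*)$ of $e^{i\pi z\xi}$ onto the span of the $e^{i\pi t_\ell\xi}$. Hence $u^H\mathbf Gu\le e^{2\pi|\operatorname{Im}z|}$ at $s=1$. By (5),
$$\frac{d}{ds}\,u^H\mathbf Gu=u^H\big[\dot{\mathbf G}+i\pi\mathbf A(z\mathbf I-\mathbf X)-i\pi(\bar z\mathbf I-\mathbf X)\mathbf A\big]u=-2\pi(\operatorname{Im}z)\,u^H\mathbf Au\le2\pi|\operatorname{Im}z|\,u^H\mathbf Gu .$$
Grönwall's inequality yields $\sum_\ell|u_\ell(W,z)|^2\le e^{2\pi W|\operatorname{Im}z|}$. Take $K_\ell(z)=u_\ell(W,z)\overline{u_\ell(W,\bar z)}$. ∎

We will generate $\mathbf G$ and $\mathbf A$ from measures. The off-diagonal entries involve these measures only through their transforms at points $|x|\ge1$. This allows us to add band-limited densities, which we use to keep the measures positive.

### 5.2. Auxiliary functions

The index $m$ ranges over odd integers. Put
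$$C(\xi)=\frac4{\pi^2}\cos^2\frac{\pi\xi}2,\qquad E(\xi)=\frac{C(\xi)}{(1-\xi^2)^2}=\frac4{\pi^2}\prod_{m\ge3}\Big(1-\frac{\xi^2}{m^2}\Big)^2,$$
$$H(\xi)=\frac{C(\xi)}2\Big(\sum_m\frac{\operatorname{sgn}m}{(\xi-m)^2}+\frac{\xi}{\xi^2-1}\Big).$$
The odd function $H$ is a variant of Beurling's approximation to the sign function [11]. The functions $C(\xi)/(\xi-m)^2=\operatorname{sinc}^2(\pi(\xi-m)/2)$ sum to $1$. It follows by compactness that $H\in\mathcal B([-\frac12,\frac12])$. It also follows that, for $\xi\ge1$,
$$\tfrac12-H(\xi)=-\xi E(\xi)\lambda(\xi),\tag{6}$$
where
$$\lambda(\xi)=\frac{\xi^2-1}2-\frac{(\xi^2-1)^2}{\xi}\,\Sigma(\xi),\qquad\Sigma(\xi)=\sum_{m\ge1}\frac1{(\xi+m)^2}.$$

To estimate $\lambda$, let $h_\gamma(\xi)=\xi/(2(\xi^2+\gamma))$. For $x\ge2$,
$$h_\gamma(x-1)-h_\gamma(x+1)-\frac1{x^2}=\frac{(1-3\gamma)x^2-(1+\gamma)^2}{x^2\,((x-1)^2+\gamma)((x+1)^2+\gamma)} .$$
This is negative for $\gamma=1/3$ and positive for $\gamma=1/5$. Summing over $x=\xi+m$, $m\ge1$, gives $h_{1/3}\le\Sigma\le h_{1/5}$, that is,
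$$\frac{3(\xi^2-1)}{5\xi^2+1}\le\lambda(\xi)\le\frac{2(\xi^2-1)}{3\xi^2+1}\qquad(\xi\ge1).\tag{7}$$

For $s\in[1,7/6]$, put $r=6(s-1)\in[0,1]$ and
$$\theta=\frac{7r+8r^2}{15},\qquad\alpha=1-\theta,\qquad\beta=\frac{31-21r^2-10r^3}{180},\qquad\kappa=\frac85\alpha-\beta .$$
Then $\alpha=\beta=0$ at $s=7/6$, and
$$v:=-\dot\alpha=\frac{14+32r}5,\qquad w:=-\dot\beta=\frac75r+r^2,$$
$$\kappa=\frac{1-r}{180}\Big(257+\frac{613}5r-10r^2\Big)\ge\frac75(1-r).$$
Finally, define
$$Z_s(\xi)=\alpha H(\xi)-\beta\xi E(\xi),\qquad N_s(\xi)=E(\xi)\big(\theta\xi^2+\kappa(\xi^2-1)\big).$$

**Lemma 2.** *For all $s\in[1,7/6]$:*

*(a) $\beta\ge\alpha\lambda(s)$;*

*(b) $|w-v\lambda(\xi)|\le\theta\xi+\kappa(\xi-1/\xi)$ for $\xi\ge s$;*

*(c) $Z_s'(\xi)+N_s(\xi)\ge0$ for $|\xi|\le7/6$.*

We prove the lemma in Section 5.4.

### 5.3. Proof of Theorem 2

For $\xi\ge1$, set $M_s(\xi)=\alpha/2-Z_s(\xi)$. By (6),
$$M_s(\xi)=\xi E(\xi)\big(\beta-\alpha\lambda(\xi)\big),\qquad-\dot M_s(\xi)=\xi E(\xi)\big(w-v\lambda(\xi)\big).$$
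By (7), both functions are $O(\xi^{-3})$. Since $\Sigma'(\xi)=O(\xi^{-2})$, we also have $Z_s'(\xi)=O(\xi^{-2})$.

Thus $Z_s'$ and $N_s$ are integrable even functions in $\mathcal B([-\frac12,\frac12])$, and so
$$\int Z_s'(\xi)e^{i\pi x\xi}d\xi=\int N_s(\xi)e^{i\pi x\xi}d\xi=0\qquad(|x|\ge1).\tag{8}$$
Poisson summation over the odd integers, together with $E(\pm1)=1/4$, gives $\int N_s=2\sum_mN_s(m)=\theta$.

Define the real measures
$$\rho_s=\big(Z_s'\,\mathbf 1_{|\xi|<s}+N_s\big)\,d\xi+M_s(s)\,(\delta_s+\delta_{-s}),$$
$$\omega_s=-\operatorname{sgn}(\xi)\,\dot M_s(|\xi|)\,\mathbf 1_{|\xi|>s}\,d\xi+M_s(s)\,(\delta_s-\delta_{-s}).$$
Lemma 2 shows that $\rho_s\pm\omega_s\ge0$. Indeed, (a) covers the atoms, (b) the region $|\xi|>s$, and (c) the region $|\xi|<s$. The total mass of $\rho_s$ is $2Z_s(s)+2M_s(s)+\theta=1$.

For $|x|\ge1$, (8) and an integration by parts give
$$\tilde\rho_s(x)=2\int_s^\infty M_s'(\xi)\cos(\pi x\xi)\,d\xi+2M_s(s)\cos(\pi xs)=2\pi x\int_s^\infty M_s(\xi)\sin(\pi x\xi)\,d\xi .$$
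Differentiating in $s$, we find
$$\frac{d}{ds}\tilde\rho_s(x)=i\pi x\,\tilde\omega_s(x)\qquad(|x|\ge1).\tag{9}$$
Equation (9) also holds at $x=0$, because the total mass is constant.

Now set $\mathbf G(s)=(\tilde\rho_s(t_\ell-t_k))_{k,\ell}$ and $\mathbf A(s)=(\tilde\omega_s(t_\ell-t_k))_{k,\ell}$. We verify the hypotheses of Lemma 1.

- Every difference $t_\ell-t_k$ is zero or has modulus at least $1$, so (9) gives the differential equation in (5).
- The inequalities $\rho_s\pm\omega_s\ge0$ give $\mathbf G\pm\mathbf A\succeq0$.
- The density of $\rho_s$ is positive almost everywhere on $|\xi|>s$, so $\mathbf G$ is positive definite.
- Since $M_{7/6}\equiv0$, we have $\mathbf G(7/6)=\mathbf I$.
- At $s=1$ we have $\theta=0$, so (c) gives $Z_1'\ge-N_1\ge0$ on $(-1,1)$. Hence $\rho_*=\rho_1-N_1\,d\xi$ is a probability measure on $[-1,1]$. By (8), it generates $\mathbf G(1)$.

Lemma 1 now yields Theorem 2. ∎

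### 5.4. Proof of Lemma 2

**(a)** By (7), $\lambda(s)\le s-1\le1/6$. Moreover, $\beta-\alpha/6=(1-r)(1+15r+10r^2)/180\ge0$.

**(b), upper bound on $w-v\lambda$.** The lower bound in (7) and the right-hand side of (b) both increase with $\xi$. It therefore suffices to treat $\xi=s=1+r/6$, with $\lambda$ replaced by that lower bound. Clearing denominators shows that
$$\frac{3(s^2-1)}{5s^2+1}\ge\frac r6\Big(1-\frac{7r}{36}\Big),\qquad s-\frac1s\ge\frac r3\Big(1-\frac r{12}\Big).$$
Consequently,
$$v\,\frac{3(s^2-1)}{5s^2+1}+\theta s-w\ge\frac r{15}\Big(-7+\frac{317}{36}r-\frac{16}9r^2\Big)\ge-\frac{r(1-r)}{15}\Big(7-\frac{16}9r\Big),$$
$$\kappa\Big(s-\frac1s\Big)\ge\frac{r(1-r)}{15}\Big(7-\frac7{12}r\Big).$$
The sum of the two right-hand sides is nonnegative, as required.

**(b), upper bound on $v\lambda-w$.** By (7), it suffices to show that
$$P(\xi):=(3\xi^2+1)\big(\theta\xi^2+w\xi+\kappa(\xi^2-1)\big)-2v\xi(\xi^2-1)\ge0\qquad(\xi\ge1).$$
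This expression is linear in $(v,w,\theta,\kappa)$ and nondecreasing in $\kappa$. The coefficients of these four polynomials in the nonnegative basis $\binom3kr^k(1-r)^{3-k}$, $0\le k\le3$, are as follows.

| $k$ | $180v$ | $180w$ | $180\theta$ | $180\kappa$ | lower bound used for $180\kappa$ |
|---|---|---|---|---|---|
| 0 | 504 | 0 | 0 | 257 | 252 |
| 1 | 888 | 84 | 28 | 212.2 | 207 |
| 2 | 1272 | 228 | 88 | 123.2 | 123 |
| 3 | 1656 | 432 | 180 | 0 | 0 |

It is thus enough to check the four polynomials $P_k$ obtained by substituting the rows into $P$, with the last column in place of $\kappa$. All decimals below are exact. For $\xi\ge1$:

- $P_0=252(\xi^2-1)(\xi-1)(3\xi-1)\ge0$.
- With $h=\xi-\frac32\ge-\frac12$,
$$P_1=140.0625-67.5h+2273.5h^2+2706h^3+705h^4\ge140-67.5h+920h^2 .$$
- With $h=\xi-2\ge-1$,
$$P_2=37+76h+3874h^2+3204h^3+633h^4\ge37+76h+670h^2 .$$
- With $h=\xi-\frac52\ge-\frac32$,
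$$\frac{P_3}{36\xi}=0.875+6.25h+56.5h^2+15h^3\ge0.875+6.25h+34h^2 .$$

The three quadratics have negative discriminants and are therefore positive.

**(c)** By evenness, let $0\le\xi\le7/6$, and write $p=\xi^2\le49/36$. Set
$$R=\sum_{m\ge3}\frac m{(m^2-p)^2},\qquad S=\sum_{m\ge3}\frac4{m^2-p}.$$
The product formula gives $E'=-\xi SE$. Pairing the terms $\pm m$ in the definition of $H$ gives $H=E\Lambda$, where
$$\Lambda=\tfrac32\xi+\tfrac12\xi^3+2\xi(1-p)^2R .$$
Both $R$ and $S$ increase with $\xi$. At $\xi=0$ they equal $\frac78\zeta(3)-1\in(0.05,0.052)$ and $\frac{\pi^2}2-4\in(0.93,0.935)$, respectively. Since $m^2-p\ge\frac{275}{324}m^2$ for $m\ge3$, we obtain
$$\tfrac1{20}\le R\le\tfrac3{40},\qquad0.93\le S\le\tfrac98 .$$
Therefore
$$\Lambda'\ge\tfrac32+\tfrac32p+2(1-6p+5p^2)R\ge1.6+0.6p+0.5p^2,\qquad0\le\xi\Lambda\le p\,(1.65+0.5p),$$
and hence
$$\Lambda'-\xi S\Lambda\ge1.6-1.25625p-0.0625p^2\ge\tfrac85-\tfrac75p .$$
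Using $\kappa=\frac85\alpha-\beta$ and $0\le\beta\le\frac85\alpha$, we conclude that
$$\frac{Z_s'+N_s}E=\alpha\Big(\Lambda'-\xi S\Lambda-\frac85+\frac85p\Big)+\theta p-\beta(1-S)p\ge p\Big(\frac\alpha5-0.07\beta\Big)\ge0 .\qquad∎$$

## 6. Failure of reconstruction above $1/F$

**Theorem 4 (Failure of recovery).** *There are absolute constants $\epsilon_0>0$ and $F_0$ with the following property. Suppose that $U=(-F,F)\cap\widehat G$ with $F<\infty$, and that $F\ge F_0$ if $G=\mathbb T$. Then there is a measure $\mu$ with weights $\pm1$ and finite $\frac{1+\epsilon_0}F$-separated support that is not a solution of* (SR).

For $g\equiv1$ on $\mathbb T$, TV minimization thus fails for some measure with spacing at least $(1+\epsilon_0/2)/f_c$, for every sufficiently large $f_c$. This disproves the sufficiency half of the conjecture stated in [6]. Our proof does not give a numerical value for $\epsilon_0$. As in [6], we use equally spaced points with one irregular gap and divide out the double zeros of a putative certificate. The obstruction here is the sign of a principal part.

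*Proof.* Let $t_0=5/8$. The $1$-separated set $T_0=\{\pm(t_0+k):k=0,1,\dots\}$ is the zero set of the even entire function
$$\Phi(z)=\frac1{\Gamma(t_0+z)\Gamma(t_0-z)}=\frac{\sin\pi(t_0-z)}\pi\,\frac{\Gamma(1-t_0+z)}{\Gamma(t_0+z)},$$
and all its zeros are simple. Put $R_n=n+1/8$. Stirling's formula in the right half-plane and evenness give
$$|\Phi(z)|^{-2}\le C\,R_n^{1/2}\,e^{-2\pi|\operatorname{Im}z|}\qquad(|z|=R_n),\tag{10}$$
with $C$ independent of $n\ge1$. The principal part of $\Phi^{-2}$ at $t\in T_0$ is
$$h_t(z)=\frac1{\Phi'(t)^2}\Big(\frac1{(z-t)^2}-\frac{b_t}{z-t}\Big),\qquad b_t=\frac{\Phi''(t)}{\Phi'(t)} .$$
By (10), the integral of $\Phi(z)^{-2}/(z-x)$ over $|z|=R_n$ is $O(R_n^{-1/2})$ for fixed $x$. The residue theorem gives
$$\lim_{n\to\infty}\sum_{t\in T_0,\ |t|<R_n}h_t(x)=\Phi(x)^{-2}\qquad(x\in\mathbb R\setminus T_0).\tag{11}$$

With $\psi=\Gamma'/\Gamma$, which is strictly increasing on $(0,\infty)$, we have $b_{t_0}=2(\psi(1)-\psi(5/4))\ne0$. Hence $h_{t_0}(x)<0$ for some $x\in\mathbb R\setminus T_0$. Fix this $x$. By (11), for large $n$ the finite set $T_+=\{t\in T_0:|t|<R_n\}\setminus\{t_0\}$ satisfies
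$$\sum_{t\in T_+}h_t(x)>\Phi(x)^{-2}.\tag{12}$$
Let $\varepsilon_t=1$ on $T_+$ and $\varepsilon_t=-1$ on $T_0\setminus T_+$.

We claim that no $q\in\mathcal B([-1,1])$ with $\|q\|_\infty\le1$ takes the values $\varepsilon_t$ on $T_0$. Suppose that such a $q$ exists, and let $Q=(1+\operatorname{Re}q)/2\in\mathcal B([-1,1])$. Then $0\le Q\le1$ on $\mathbb R$. On $T_0$, the function $Q$ equals the indicator of $T_+$, and so $Q'=0$ there. Thus
$$Q\,\Phi^{-2}-\sum_{t\in T_+}h_t$$
is entire. By (10) it is $O(|z|^{1/2})$ on a sequence of circles whose radii tend to infinity, so it is constant. This constant is nonnegative, because $Q\Phi^{-2}\ge0$ on $\mathbb R\setminus T_0$ and each $h_t$ vanishes at infinity. Now (12) gives $Q(x)>1$, a contradiction.

By compactness, there is therefore an integer $k\ge1$ such that no $q\in\mathcal B([-1-\frac1k,1+\frac1k])$ with $\|q\|_\infty\le1$ takes the values $\varepsilon_t$ on $T_0\cap[-k,k]$. Set $\epsilon_0=1/k$, $F_0=4(k+1)$, and
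$$\mu=\sum_{t\in T_0\cap[-k,k]}\varepsilon_t\,\delta_{(1+\epsilon_0)t/F}.$$
The support is $(1+\epsilon_0)/F$-separated. This remains true on $\mathbb T$, since for $F\ge F_0$ the support lies in $[-\frac14,\frac14]$.

Let $V\subset C_0(G)$ be the space of Schwartz functions (trigonometric polynomials if $G=\mathbb T$) whose Fourier transform is supported in $U$. The functional $q\mapsto\int q\,d\mu$ on $V$ has norm strictly less than $\|\mu\|_{\rm TV}$. Otherwise, compactness and rescaling would produce an interpolant of the kind just excluded. By the Hahn–Banach and Riesz theorems, this functional is represented by some $\nu\in\mathcal M(G)$ with $\|\nu\|_{\rm TV}<\|\mu\|_{\rm TV}$. Then $\hat\nu=\hat\mu$ on $U$, so $\nu$ is feasible by (1), and $\mu$ is not a solution of (SR). ∎
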